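\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bw}{\bigwedge}
\newcommand{\bv}{\bigvee}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{A short proof that $(\omega,C)$-representability of posets is not elementary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
An $(\omega,C)$-representation of a poset is an embedding into a powerset that turns existing joins into unions and existing finite meets into intersections. Egrot proved that the posets with such a representation do not form an elementary class. We give a short proof, using a poset made from singletons, complements of singletons, and two copies of the chain of integers. The same poset gives the corresponding results for $(\alpha,\beta)$-representations.
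\end{abstract}

\section{Introduction}

By classical theorems of Stone and Birkhoff, the elements of a Boolean algebra or a distributive lattice can be taken to be sets, with intersection and union as the lattice operations. In a semilattice or a poset some meets or joins may be missing, and one asks for a representation by sets that respects those that exist. As long as only finite meets and joins are involved, this is still a first order condition. Axioms for semilattices go back to Balbes \cite{Bal69} and Schein \cite{Sch72}. For posets, Egrot proved that axioms exist \cite{Egr16}, and later wrote them down \cite{EgrRec}.

Infinite meets and joins behave differently. For Boolean algebras, having a representation that respects all of them amounts to being atomic \cite{Abi71}, but Egrot and Hirsch showed that for distributive lattices it is not a first order property \cite[theorem 3.2]{EgrHir12}. They conjectured the same for $(\omega,C)$-representations, which respect all joins and finite meets. The poset version of this conjecture was posed in \cite{Egr16} and proved by Egrot in \cite{Egr17}. We know of no other proof.

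The counterexample in \cite{Egr17} is an infinite stack of dense subsets of rectangles in the plane. The argument there determines which finite meets and joins exist, transfers the description of the meets to an ultrapower through an expanded language, and builds ideals by restricting both coordinates. A case analysis of upper bounds then shows that these ideals are closed under joins.

Here we prove the theorem with a discrete poset $P$, for which none of these steps is needed. One sequence of binary meets and one countable join force an inclusion that fails in $P$. An ultrapower of $P$ is nevertheless representable, and to see this we never have to decide which of its meets and joins exist. Joins are preserved for a formal reason, and meets are controlled by the singletons. Since $P$ is not a lattice, it does not settle the conjecture for lattices.

The poset is our contribution, while the strategy comes from \cite{Egr17}. In particular, we take from that paper the idea of blocking representations by an induction of length $\omega$ that ends in a join equal to the top element, and the idea of stopping this induction in an ultrapower by allowing only finitely many steps beyond a given level \cite[lemma 5.1, definition 6.6 and proposition 6.7]{Egr17}. Gaps in a linear order were already used as the points of a representation in \cite{EgrHir12}.

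Section \ref{S:rep} contains the definition and a criterion for representability. We build $P$ in section \ref{S:build} and prove the theorem in sections \ref{S:not} and \ref{S:ultra}. The only result assumed for this is \L o\'s' theorem (see \cite[theorem 4.1.9]{ChaKei90}), by which every structure is elementarily equivalent to its ultrapowers. Section \ref{S:gen} deals with other cardinals.

\section{Representations by sets}\label{S:rep}

\begin{definition}[$(\omega,C)$-representation]\label{D:rep}
Let $Q$ be a poset and $Y$ a set. An order embedding $h\colon Q\to\wp(Y)$ is an $(\omega,C)$-\emph{representation} if
\[h(\bw S)=\bigcap h[S]\quad\text{and}\quad h(\bv T)=\bigcup h[T]\]
for every finite $S\subseteq Q$ that has a meet and every $T\subseteq Q$ that has a join.
\end{definition}

We allow $S$ and $T$ to be empty, so a top element goes to $Y$ and a bottom element goes to $\emptyset$. Order embeddings are required in \cite{Egr16}, whereas the wording in \cite{Egr17} asks only for injectivity. Our proof covers both readings: the representations we construct are order embeddings, and the negative result excludes all injective maps.

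Our posets will be families $Q\subseteq\wp(X)$ ordered by inclusion. The symbols $\bw$ and $\bv$ always refer to $Q$, and the intersection of no subsets of $X$ is $X$.

\begin{definition}[Prime set]\label{D:prime}
Let $Q\subseteq\wp(X)$. A set $E\subseteq X$, not necessarily in $Q$, is \emph{prime} for $Q$ if, whenever $S\subseteq Q$ is finite and has a meet with $\bw S\subseteq E$, there is $s\in S$ with $s\subseteq E$.
\end{definition}

The next lemma is a concrete form of the standard construction of a representation from a separating set of ideals \cite{ChaHor62}, \cite[theorem 2.7]{Egr16}.

\begin{lemma}\label{L:criterion}
Let $Q,\cE\subseteq\wp(X)$, and suppose that
\begin{enumerate}
\item every member of $Q$ is an intersection of members of $\cE$,
\item every member of $\cE$ is an intersection of members of $Q$,
\item every member of $\cE$ is prime for $Q$.
\end{enumerate}
Then $h(p)=\{E\in\cE: p\not\subseteq E\}$ defines an $(\omega,C)$-representation $h\colon Q\to\wp(\cE)$.
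\end{lemma}
\begin{proof}
The map $h$ is order preserving, so it is an order embedding by (1), and it preserves finite meets by (3). Suppose $\bv T$ exists and $E\notin\bigcup h[T]$. Every member of $Q$ that includes $E$ is then an upper bound for $T$, and so includes $\bv T$. By (2) we have $\bv T\subseteq E$, that is, $E\notin h(\bv T)$. Thus $h(\bv T)\subseteq\bigcup h[T]$, and the other inclusion holds because $h$ is order preserving.
\end{proof}

\section{Constructing $P$}\label{S:build}

\begin{definition}[$P(Z)$ and $P$]
Let $Z$ be a non-empty linear order with no least element, and let $X=Z\cup\{a,b\}$, where $a$ and $b$ are two new points. The poset $P(Z)\subseteq\wp(X)$ consists of $X$ and, for each $n\in Z$, the four sets
\begin{align*}
&\{n\}, & A_n&=\{m\in Z:m\leq n\}\cup\{a\},\\
&K_n=X\setminus\{n\}, & B_n&=\{m\in Z:m\leq n\}\cup\{b\}.
\end{align*}
We write $P$ for $P(\ZZ)$.
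\end{definition}

Exchanging $a$ and $b$ gives an automorphism of $P(Z)$. Figure \ref{F:P} shows the part of $P$ that obstructs a representation.

\begin{figure}[ht]
\[\xymatrix@R=1.3pc{
A_0\ar[r]\ar[d] & A_1\ar[r]\ar[d] & A_2\ar[r]\ar[d] & \cdots\\
K_1 & K_2 & K_3 & \cdots\\
B_0\ar[r]\ar[u] & B_1\ar[r]\ar[u] & B_2\ar[r]\ar[u] & \cdots
}\]
\caption{\label{F:P}Part of $P$. Arrows are inclusions, and both horizontal chains have join $X$.}
\end{figure}

\begin{lemma}\label{L:transfer}
For every ultrafilter $U$ we have $\prod_U P\cong P(\prod_U\ZZ)$.
\end{lemma}
\begin{proof}
Each element of $P(Z)$ has exactly one of five forms and, unless it is $X$, a unique index in $Z$. Apart from $X$ being the top, the following list accounts for all inclusions between distinct elements, whatever $Z$ is.
\begin{itemize}
\item Each of $\{m\}\subseteq A_n$, $\{m\}\subseteq B_n$, $A_m\subseteq A_n$ and $B_m\subseteq B_n$ is equivalent to $m\leq n$.
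\item Each of $A_m\subseteq K_n$ and $B_m\subseteq K_n$ is equivalent to $m<n$.
\item $\{m\}\subseteq K_n$ is equivalent to $m\neq n$.
\end{itemize}
Given $[p]\in\prod_U P$, the terms $p(i)$ have a single form for all $i$ in some member of $U$. Send $[p]$ to the element of $P(\prod_U\ZZ)$ of that form whose index, if it needs one, is the class of the sequence of indices. This is a bijection, and by the list it is an order isomorphism.
\end{proof}

\section{$P$ has no $(\omega,C)$-representation}\label{S:not}

\begin{lemma}\label{L:not}
If $h\colon P\to\wp(Y)$ preserves existing binary meets and existing countable joins, then $h(A_0)=h(B_0)$. In particular, $h$ is not injective.
\end{lemma}
\begin{proof}
Since $h$ preserves binary meets, it is order preserving. Let $y\in h(A_0)$. The only member of $P$ that includes $\ZZ$ is $X$, so $X=\bv_{n\geq0}B_n$, and thus $y\in h(X)=\bigcup_{n\geq0}h(B_n)$. Take the least $n\geq 0$ with $y\in h(B_n)$. If $n>0$ then $A_0\subseteq K_n$, and since $B_n\cap K_n=B_{n-1}$ we get
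\[y\in h(B_n)\cap h(K_n)=h(B_n\wedge K_n)=h(B_{n-1}),\]
contrary to the choice of $n$. So $n=0$. This proves $h(A_0)\subseteq h(B_0)$, and equality follows by symmetry.
\end{proof}

\section{An $(\omega,C)$-representable ultrapower of $P$}\label{S:ultra}

Fix a non-principal ultrafilter $U$ on $\omega$, and let $Z=\prod_U\ZZ$. This is a linear order in which every element $n$ has an immediate successor $n+1$ and an immediate predecessor $n-1$. For $n\in Z$ define the down-set
\[D_n=\{m\in Z: m\leq n+k\text{ for some }k\in\omega\}.\]
It contains $n$, and
\begin{equation}\label{E:gap}
Z\setminus D_n\text{ is non-empty and has no least element.}\tag{$*$}
\end{equation}
Indeed, if $n=[f]$ then $[i\mapsto f(i)+i]\notin D_n$, and if $m\notin D_n$ then $m-1\notin D_n$.

\begin{theorem}[Egrot \cite{Egr17}]\label{T:main}
The $(\omega,C)$-representable posets do not form an elementary class. More precisely, the countable poset $P$ is not $(\omega,C)$-representable, but $\prod_U P$ is.
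\end{theorem}
\begin{proof}
By lemmas \ref{L:transfer} and \ref{L:not} and \L o\'s' theorem, it is enough to represent $P(Z)$. We check the conditions of lemma \ref{L:criterion} for
\[\cE=\{K_n,\ D_n\cup\{a\},\ D_n\cup\{b\}\ :\ n\in Z\}.\]
\begin{enumerate}
\item Given $p\in P(Z)$ and $x\in X\setminus p$, we need a member of $\cE$ that includes $p$ and omits $x$. If $x\in Z$, use $K_x$. If $x=b$, then $p$ is $\{n\}$ or $A_n$ for some $n$, and we use $D_n\cup\{a\}$. The case $x=a$ is symmetric.
\item Each $K_n$ is in $P(Z)$, and by \eqref{E:gap} we have
\[D_n\cup\{a\}=\bigcap_{m\in Z\setminus D_n}A_m\quad\text{and}\quad D_n\cup\{b\}=\bigcap_{m\in Z\setminus D_n}B_m.\]
\item This is lemma \ref{L:prime} below.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{L:prime}
For each $n\in Z$, the sets $K_n$, $D_n\cup\{a\}$ and $D_n\cup\{b\}$ are prime for $P(Z)$.
\end{lemma}
\begin{proof}
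Let $S\subseteq P(Z)$ be finite, with meet $p$. If $m\in Z$ lies in every member of $S$, then $\{m\}$ is a lower bound for $S$, so $m\in p$. Taking $m=n$ shows that $K_n$ is prime.

Let $W$ be $Z$ or $Z\setminus D_n$. Say that a set \emph{includes the start of} $W$ if it includes $\{m\in W:m<w\}$ for some $w\in W$. Then
\begin{equation}\label{E:start}
\text{if every $s\in S$ includes the start of $W$, then $p\cap W$ is infinite.}\tag{$**$}
\end{equation}
For, as $S$ is finite, one $w$ serves for all $s\in S$. The set $\{m\in W:m<w\}$ is infinite because $W$ has no least element, and it is included in $p$ by the first paragraph.

By symmetry it remains to treat $E=D_n\cup\{a\}$. Suppose that $p\subseteq E$ but no member of $S$ is a subset of $E$. Then $p\notin S$, so $S$ contains no singleton, as singletons are minimal in $P(Z)$. All other members of $P(Z)$ include the start of $Z$, so $p$ is infinite by \eqref{E:start}. Since $b\notin p$, it follows that $p$ is one of the sets $A_l$.

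Hence every $s\in S$ contains $a$. As $s\not\subseteq E$, it is $X$, or some $K_m$, or some $A_m$ with $m\notin D_n$. Each of these sets includes the start of $Z\setminus D_n$: take $w=m$ if it has an index $m\notin D_n$, and any $w$ otherwise. By \eqref{E:start}, $p$ meets $Z\setminus D_n$, which contradicts $p\subseteq E$.
\end{proof}

\section{Extension to $(\alpha,\beta)$-representations}\label{S:gen}

\begin{definition}[$(\alpha,\beta)$-representation]
For cardinals $\alpha,\beta>2$, an $(\alpha,\beta)$-\emph{representation} is a map as in definition \ref{D:rep}, with the two equations now required for $|S|<\alpha$ and for $|T|<\beta$. Writing $C$ in place of a cardinal removes the corresponding bound.
\end{definition}

The following result is contained in \cite[theorems 7.3 and 7.4]{Egr17}, where the case $\alpha>\omega$ is handled by a separate example. The poset $P$ serves for every $\alpha$. When $\alpha>\omega$ we use one more standard fact \cite[section 5.1]{ChaKei90}: every structure has an $\alpha$-saturated elementary extension, that is, one realizing every finitely satisfiable set of formulas in one free variable with fewer than $\alpha$ parameters.

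\begin{theorem}
Let $\alpha>2$ and $\beta>\omega$ be cardinals. None of the classes of $(\alpha,\beta)$-, $(\alpha,C)$-, $(\beta,\alpha)$- and $(C,\alpha)$-representable posets is closed under elementary equivalence.
\end{theorem}
\begin{proof}
Complementing every set in a representation gives a representation of the dual poset, with the roles of meets and joins exchanged. So we need only consider the first two classes. By lemma \ref{L:not}, $P$ belongs to neither, and it is enough to find an $(\alpha,C)$-representable poset elementarily equivalent to $P$. For $\alpha\leq\omega$, theorem \ref{T:main} provides one.

For $\alpha>\omega$, let $Z$ be an $\alpha$-saturated elementary extension of $(\ZZ,<)$. Splitting each quantifier into five cases and using the list in the proof of lemma \ref{L:transfer} translates any sentence about $P(Z)$ into a sentence about $Z$, in a way that does not depend on $Z$. So $P(Z)$ is elementarily equivalent to $P$.

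Define $D_n$ as before. If $V\subseteq Z\setminus D_n$ and $|V|<\alpha$, then
\[\{n+k<x:k\in\omega\}\cup\{x<v:v\in V\}\]
is finitely satisfiable, so $V$ has a strict lower bound in $Z\setminus D_n$. Taking $|V|\leq1$ gives \eqref{E:gap}. By saturation again, any subset of $Z$ of size less than $\alpha$ has a lower bound in $Z$. Thus the common $w$ needed for \eqref{E:start} exists whenever $|S|<\alpha$. This was the only use made of the finiteness of $S$. With `of size less than $\alpha$' in place of `finite' in definition \ref{D:prime}, the proofs of lemma \ref{L:criterion}, theorem \ref{T:main} and lemma \ref{L:prime} therefore give an $(\alpha,C)$-representation of $P(Z)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Abi71}
A.~Abian, \emph{Boolean rings with isomorphisms preserving suprema and infima}, J. London Math. Soc. (2) \textbf{3} (1971), 618--620.

\bibitem{Bal69}
R.~Balbes, \emph{A representation theory for prime and implicative semilattices}, Trans. Amer. Math. Soc. \textbf{136} (1969), 261--267.

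\bibitem{ChaHor62}
C.~C. Chang and A.~Horn, \emph{On the representation of $\alpha$-complete lattices}, Fund. Math. \textbf{51} (1962/63), 253--258.

\bibitem{ChaKei90}
C.~C. Chang and H.~J. Keisler, \emph{Model theory}, 3rd ed., North-Holland, Amsterdam, 1990.

\bibitem{Egr16}
R.~Egrot, \emph{Representable posets}, J. Appl. Log. \textbf{16} (2016), 60--71.

\bibitem{Egr17}
R.~Egrot, \emph{Non-elementary classes of representable posets}, Proc. Amer. Math. Soc. \textbf{145} (2017), 4675--4685. Results are numbered as in arXiv:1607.04990.

\bibitem{EgrRec}
R.~Egrot, \emph{Recursive axiomatizations for representable posets}, arXiv:1806.08328.

\bibitem{EgrHir12}
R.~Egrot and R.~Hirsch, \emph{Completely representable lattices}, Algebra Universalis \textbf{67} (2012), 205--217.

\bibitem{Sch72}
B.~M. Schein, \emph{On the definition of distributive semilattices}, Algebra Universalis \textbf{2} (1972), 1--2.

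\end{thebibliography}

\end{document}
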